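# A short proof of the Airy–Green limit for eigenvector overlaps at the critical BBP transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bao, Wang and Zhu found the limit law of the eigenvector overlaps for the GOE and GUE with finitely many critical spikes, and for the Gaussian β-ensemble with one critical spike. We give one short proof of all these cases, including the construction of the limit. Deleting a row and a column gives a secular equation with exactly independent weights. A second-moment bound for the eigenvalue counting function, proved here, then lets us pass to the limit by summation by parts.

## 1. Introduction

### 1.1 The theorem

Let $H_N$ be one of the following $N\times N$ random matrices.

* **Gaussian case.** $H_N$ is GOE ($\beta=1$) or GUE ($\beta=2$), with $\mathbb E|h_{jk}|^2=1/N$ for $j\ne k$ and $\mathbb E h_{jj}^2=2/(\beta N)$. The integer $r\ge0$ is fixed, and $\mathbf w_1,\dots,\mathbf w_r$ are deterministic orthonormal vectors in $\mathbb R^N$, respectively $\mathbb C^N$.
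* **Tridiagonal case.** $\beta>0$ is arbitrary. The matrix $\sqrt{\beta N}\,H_N$ is symmetric tridiagonal with independent entries: $\mathcal N(0,2)$ on the diagonal and $\chi_{\beta(N-1)},\dots,\chi_\beta$ next to it. Here $r\le 1$ and $\mathbf w_1=e_1$.

Consider
$$
Y_N=H_N+\sum_{\ell=1}^r d_\ell\,\mathbf w_\ell\mathbf w_\ell^*,\qquad N^{1/3}(1-d_\ell)\to\theta_\ell\in\mathbb R. \tag{1}
$$
Let $\lambda_1\ge\dots\ge\lambda_N$ be its eigenvalues, with unit eigenvectors $\mathbf x_1,\dots,\mathbf x_N$. Write $\Theta=(\theta_1,\dots,\theta_r)$.

We quote two standard facts from random matrix theory. Both are also used in [BWZ].

**Input 1** ([DE]). The eigenvalues of $H_N$ have joint density proportional to $\prod_{j<k}|\mu_j-\mu_k|^\beta\exp(-\frac{\beta N}4\sum_j\mu_j^2)$. In the tridiagonal case, the squared first coordinates of the unit eigenvectors form a Dirichlet$(\beta/2,\dots,\beta/2)$ vector independent of the eigenvalues.

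**Input 2** ([RRV, Theorem 1.1], [BV2, Theorem 1.2]). If $r=0$, or in the Gaussian case, $(N^{2/3}(\lambda_j-2))_j$ converges in finite-dimensional distributions to a sequence $a_1^\Theta\ge a_2^\Theta\ge\cdots$ tending to $-\infty$. This sequence is minus the spectrum of the multivariate stochastic Airy operator with boundary parameters $\Theta$. For $r=0$ it is the Airy$_\beta$ point process, whose points are almost surely distinct [BV1, Lemma 2.7].

**Theorem.** *Let $1\le q\le r$, and let $\Theta'$ be $\Theta$ with $\theta_q$ removed. Put $a_j=a_j^{\Theta'}$ and $a_0=+\infty$. Let $g_1,g_2,\dots$ be i.i.d. with law $\chi^2_\beta/\beta$, independent of $(a_j)$.*

*(a) Almost surely, the $a_j$ are distinct, the Airy–Green function*
$$
\mathcal G(w)=\lim_{U\to\infty}\Bigg[\sum_{j\ge1:\ a_j>-U}\frac{g_j}{w-a_j}-\frac2\pi\sqrt U\Bigg] \tag{2}
$$
*exists as a locally uniform limit on $\mathbb C\setminus\{a_j\}$, and the equation $\mathcal G(x)=\theta_q$ has exactly one solution $s_k$ in each interval $(a_k,a_{k-1})$, $k\ge1$.*

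*(b) For every fixed $K$, as $N\to\infty$,*
$$
\Big(N^{2/3}(\lambda_k-2),\ N^{1/3}|\langle\mathbf w_q,\mathbf x_k\rangle|^2\Big)_{k\le K}\ \Longrightarrow\ \Big(s_k,\ -\frac1{\mathcal G'(s_k)}\Big)_{k\le K}.
$$

For $d_\ell=1-\theta_\ell N^{-1/3}$, part (b) consists of the two main theorems of [BWZ], Theorems 1.8 and 1.9. Part (a) contains the facts needed to state them.

### 1.2 Previous work

The eigenvalue transition is due to Baik, Ben Arous and Péché [BBP], [Pé]. Bloemendal and Virág [BV1], [BV2] described its critical window by stochastic operators. Bao and Wang [BW] obtained the critical overlap law for the GUE, in a different form, from the determinantal minor process. Bykhovskaya, Gorin and Sodin [BGS] introduced $\mathcal G$ and used it to describe critical eigenvalues for $\beta=1$.

The theorem above is due to Bao, Wang and Zhu [BWZ]. In related work, Landon and Stojimirovic [LS] obtain multilevel edge limits for the corners of spiked matrices. They construct successive levels using functions of the same type as $\mathcal G$, attached to point processes that satisfy a rigidity condition.

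The only earlier proof of the full theorem that we know is that of [BWZ]. It removes one spike from $Y_N$ and studies a resolvent entry of the remaining matrix. Besides Inputs 1 and 2, it uses:

1. rigidity theorems for the Airy$_\beta$ process, and the construction and asymptotics of $\mathcal G$ from [BGS];
2. a convergence theorem for random Nevanlinna functions [BGS, Theorem 8.13];
3. the optimal local law of Bourgade, Mody and Pain [BMP];
4. for $r>1$, an induction on overlaps, conditional Haar measures on Stiefel manifolds and spherical moment computations, to handle the dependence among the weights and the poles.

### 1.3 What is new

Our contribution is the proof. It treats all cases together and does not use items 1, 2 or 4. In place of item 3, we prove the one estimate we need in half a page (Lemma 1). There are two simplifications.

* We delete the row and column that carry the spike. The weights are then *exactly* i.i.d. and independent of the poles, for every $N$, $\beta$ and $r$.
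* We write the finite-$N$ secular function and $\mathcal G$ by the same integral formula, (9) below. One finite-$N$ counting estimate then gives the existence of $\mathcal G$, its behaviour at $+\infty$, and the convergence to it.

The individual tools are known. Bordering a matrix to get a secular equation with Gamma weights is classical; see [FR], and compare [LS]. Lemma 1 is a Gaussian, second-moment version of the local law in [BMP], and we follow their loop-equation method. Lemma 2 uses Pleijel's inversion inequality [Pl], which we reprove. The law of the iterated logarithm is applied to the weights as in [BGS].

Throughout, $\|X\|=(\mathbb E|X|^2)^{1/2}$, and $C$ denotes constants depending only on $\beta$ and $r$.

## 2. An exact formula

Put $n=N-1$ and $L=n^{1/3}$. In the Gaussian case, invariance lets us assume that $\mathbf w_q=e_1$ and that the other spike vectors are $e_2,\dots,e_r$. In both cases, write
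$$
\sqrt{N/n}\;Y_N=\begin{pmatrix}c&y^*\\ y&M\end{pmatrix}.
$$
The blocks $c$, $y$ and $M$ are independent.

The matrix $M$ is the model (1) of size $n$ with the $q$-th spike removed. Its other spikes are multiplied by $\sqrt{N/n}=1+O(1/n)$, which does not change the limits $\theta_\ell$. Its eigenvalues $\mu_1>\dots>\mu_n$ are almost surely distinct: in the Gaussian case $M$ has a density, and in the tridiagonal case Input 1 applies. Let $\mathbf u_j$ be the corresponding unit eigenvectors, and set
$$
a_{j,n}=L^2(\mu_j-2),\qquad g_j=n|\langle\mathbf u_j,y\rangle|^2,\qquad \vartheta_n=L(1-c).
$$

The weights $g_1,\dots,g_n$ are i.i.d. $\chi_\beta^2/\beta$ and independent of $(a_{j,n})_j$. In the Gaussian case, this holds because $\sqrt n\,y$ is a standard real or complex Gaussian vector independent of $M$. In the tridiagonal case, $y=\chi_{\beta n}e_1/\sqrt{\beta n}$, and the Dirichlet vector of Input 1 times an independent $\chi^2_{\beta n}$ variable has i.i.d. $\chi^2_\beta$ entries.

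The variable $\vartheta_n$ is independent of the weights and the $a_{j,n}$. It is Gaussian, with mean tending to $\theta_q$ and variance $2/(\beta L)$.

For real $\lambda\notin\{\mu_j\}$, the vector $(1,(\lambda-M)^{-1}y)$ is an eigenvector of the block matrix with eigenvalue $\lambda$ exactly when
$$
\lambda-c=\frac1n\sum_{j=1}^n\frac{g_j}{\lambda-\mu_j}.
$$
With $\lambda=2+w/L^2$, this equation becomes $G_n(w)=\vartheta_n$, where
$$
G_n(w)=\sum_{j=1}^n\frac{g_j}{w-a_{j,n}}-L-\frac wL .
$$
The squared norm of the same vector is $1+L\sum_j g_j(w-a_{j,n})^{-2}=-L\,G_n'(w)$.

The function $G_n$ decreases from $+\infty$ to $-\infty$ on each of the $N$ intervals $(a_{k,n},a_{k-1,n})$, where $a_{0,n}=+\infty$ and $a_{N,n}=-\infty$. Each interval therefore contains one solution $s_{k,n}$, and these account for all $N$ eigenvalues. Thus
$$
L^2\big(\sqrt{N/n}\,\lambda_k-2\big)=s_{k,n},\qquad L\,|\langle e_1,\mathbf x_k\rangle|^2=-\frac1{G_n'(s_{k,n})}.
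$$
Since $N/n=1+O(L^{-3})$, part (b) will follow once we show that $\mathcal G'(s_k)<0$ and
$$
\big(s_{k,n},\,G_n'(s_{k,n})\big)_{k\le K}\Longrightarrow\big(s_k,\,\mathcal G'(s_k)\big)_{k\le K}. \tag{3}
$$

## 3. A counting estimate

In this section only, $\mu_1,\dots,\mu_n$ are the unordered eigenvalues of the undeformed matrix $H_n$. Let $\sigma$ be the semicircle law on $[-2,2]$. For $z=E+i\eta$ with $\eta>0$, put
$$
\nu=\sum_j\delta_{\mu_j}-n\sigma,\qquad \Delta(z)=\int\frac{\nu(dx)}{z-x},\qquad m(z)=\int\frac{\sigma(dx)}{z-x},\qquad v(z)=\frac z2-m(z).
$$
Then $v^2=z^2/4-1$ and $\operatorname{Im}v\ge|\operatorname{Im}m|$.

**Lemma 1.** *For all $n\ge1$, $|E|\le2$ and $\eta>0$, we have $\|\Delta(z)\|\le C/\eta$.*

*Proof.* Let
$$
f_j=\frac1{z-\mu_j},\qquad m_n=\frac1n\sum_jf_j,\qquad u=\frac z2-m_n,\qquad P=m_n^2-zm_n+1=u^2-v^2 .
$$
Let $p$ be the eigenvalue density from Input 1, and write $\partial_j=\partial/\partial\mu_j$. The identities $f_j-f_k=(\mu_j-\mu_k)f_jf_k$ and $\mu_jf_j=zf_j-1$ give
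$$
\sum_jf_j\,\partial_j\log p=\beta\sum_{j<k}f_jf_k-\frac{\beta n}2\sum_j\mu_jf_j=\frac{\beta n^2}2P-\frac\beta2\sum_jf_j^2 .
$$
For every $\beta>0$, the density $p$ is absolutely continuous in each variable and $\partial_jp$ is integrable. Hence $\sum_j\int\partial_j(f_j\bar Pp)=0$. Since $\partial_jf_j=f_j^2$ and $\partial_jP=-2uf_j^2/n$, this reads
$$
\frac{\beta n^2}2\,\mathbb E|P|^2=\Big(\frac\beta2-1\Big)\mathbb E\Big[\bar P\sum_jf_j^2\Big]+\frac2n\,\mathbb E\Big[\bar u\sum_jf_j\bar f_j^{\,2}\Big].
$$
Now $\operatorname{Im}u=\frac\eta2+\frac\eta n\sum_j|f_j|^2$, so $\sum_j|f_j|^2\le n|u|/\eta$. Also $|f_j|\le1/\eta$. With $X=\|u\|/(n\eta)$, Cauchy–Schwarz gives $\|P\|^2\le C(X\|P\|+X^2)$. Therefore
$$
\|P\|\le \frac{C\|u\|}{n\eta}. \tag{4}
$$

Put $\delta=|u-v|=|\Delta|/n$. Because $|E|\le2$, we have $\operatorname{Re}(v^2)<0$. Since also $\operatorname{Im}u>0$,
$$
|v|\le\sqrt2\operatorname{Im}v\le\sqrt2\,|u+v|.
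$$
Thus $\delta+|v|\le|u+v|+3|v|\le6|u+v|$, and so $\delta(\delta+|v|)\le6|P|$. Using $\mathbb E\delta^k\ge\|\delta\|^k$ for $k=3,4$, and then (4), we obtain
$$
\|\delta\|\big(\|\delta\|+|v|\big)\le\big\|\delta(\delta+|v|)\big\|\le6\|P\|\le\frac C{n\eta}\big(\|\delta\|+|v|\big).
$$
Divide by $\|\delta\|+|v|>0$. ∎

**Lemma 2.** *Let $I_t=(2-t/L^2,\,2]$. For all $n\ge1$ and $t>0$, we have $\|\nu(I_t)\|\le C\log(2+t)$.*

*Proof.* If $t>4L^2$, then $\nu(I_{4L^2})\le\nu(I_t)\le0$. We may therefore assume $\kappa:=t/L^2\le4$.

For $z=E+i\eta$ and real $x$, let $\alpha=\arg(z-x)\in(0,\pi)$. Then $\eta/(z-x)=\sin\alpha\cos\alpha-i\sin^2\alpha$, and
$$
\big|\pi\mathbf 1_{x>E}-\alpha+\sin\alpha\cos\alpha\big|\le\pi\sin^2\alpha .
$$
Indeed, the left side equals $2\int_0^\alpha\sin^2\phi\,d\phi$ if $\alpha\le\pi/2$, and $2\int_\alpha^\pi\sin^2\phi\,d\phi$ otherwise.

Put $\Phi(z)=\int\arg(z-x)\,\nu(dx)$. Integrating against $\nu$ and using $|\nu|=\nu+2n\sigma$, we get
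$$
\big|\pi\,\nu((E,\infty))-\Phi(z)\big|\le(1+\pi)\,\eta|\Delta(z)|+2\pi n\eta\,|v(z)|. \tag{5}
$$

Take $\eta=\kappa/(1+t^{3/2})$, and apply (5) at $z_1=2-\kappa+i\eta$ and $z_2=2+i\eta$. At both points $|v|^2=|z-2||z+2|/4\le2\kappa$. Since $n\kappa^{3/2}=t^{3/2}$, this gives $n\eta|v|\le\sqrt2$. By Lemma 1, the right side of (5) has norm at most $C$. Hence
$$
\pi\|\nu(I_t)\|\le C+\|\Phi(z_2)-\Phi(z_1)\|.
$$

Finally, $\Phi(z_2)-\Phi(z_1)=\operatorname{Im}\int_{z_1}^{z_2}\Delta(z)\,dz$. Integrate from $z_1$ up to height $\kappa$, then horizontally, then down to $z_2$. By Lemma 1 and Minkowski's inequality, the integral has norm at most $C(1+2\log(\kappa/\eta))\le C\log(2+t)$. ∎

## 4. Proof of the theorem

We return to the notation of Section 2. The left side of (3) is a function of the three independent objects $(a_{j,n})_{j\le n}$, $(g_j)_{j\le n}$ and $\vartheta_n$. Apply Input 2 to $M$ and use Skorokhod's representation theorem. We may then assume that, almost surely,
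$$
a_{j,n}\to a_j\ \text{ for every } j,\qquad \vartheta_n\to\theta_q,
$$
and that one independent sequence $(g_j)_{j\ge1}$ serves for every $n$ and for the limit.

We allow the index $n=\infty$, with $a_{j,\infty}=a_j$. For $t\ge0$, define
$$
J_n(t)=\#\{1\le j\le n:\ a_{j,n}>-t\},
$$
$$
V_n(t)=n\sigma(I_t)=\frac1\pi\int_0^t\sqrt{\tau\Big(1-\frac{\tau}{4L^2}\Big)_+}\,d\tau,\qquad V_\infty(t)=\frac{2}{3\pi}t^{3/2},
$$
$$
F_n(t)=\sum_{j\le J_n(t)}g_j-V_n(t).
$$
Note that $V_n\uparrow V_\infty$. The sequences $(a_{j,n})_j$ are ordered and $a_j\to-\infty$. So, almost surely, $\sup_nJ_n(t)<\infty$ for every $t$, and $J_n(t)\to J_\infty(t)$ for every $t\notin\{-a_j\}$.

### Step 1. Convergence of the counting errors

**Lemma 3.** *Almost surely, $\int_1^\infty|F_\infty(t)|\,t^{-2}dt<\infty$ and $F_\infty(t)=o(t)$ as $t\to\infty$. Moreover,*
$$
\int_1^\infty|F_n(t)-F_\infty(t)|\,\frac{dt}{t^2}\to0\quad\text{in probability.} \tag{6}
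$$

*Proof.* Let $D_n=J_n-V_n$ and $Q_n=\big(\int_1^\infty D_n(t)^2\,t^{-2}dt\big)^{1/2}$.

By interlacing, a perturbation of rank at most $r-1$ changes the number of eigenvalues in an interval by at most $2(r-1)$. For finite $n$, Lemma 2 therefore gives $\|D_n(t)-J_n(0)\|\le C\log(2+t)$. It follows that
$$
Q_n\le\sup_{l} J_l(0)+R_n,\qquad\text{where }\ \sup_n\mathbb ER_n^2<\infty.
$$
So $(Q_n)$ is tight. By Fatou's lemma, applied in $t$ and then to $\mathbb ER_n^2$, we have $Q_\infty\le\liminf Q_n<\infty$ almost surely.

By the law of the iterated logarithm, $A:=\sup_{k\ge1}k^{-3/5}\big|\sum_{j\le k}(g_j-1)\big|$ is almost surely finite. Since $J_n\le t^{3/2}+|D_n|$, for $t\ge1$ and $n\le\infty$ we have
$$
|F_n|\le|D_n|+AJ_n^{3/5}\le(1+A)|D_n|+2A\,t^{9/10}. \tag{7}
$$
By Cauchy–Schwarz, for $U\ge1$,
$$
\int_U^\infty|F_n|\,\frac{dt}{t^2}\le(1+A)\,Q_nU^{-1/2}+20A\,U^{-1/10}.
$$
This proves the first claim. It also shows that these tails tend to $0$ in probability as $U\to\infty$, uniformly in $n\le\infty$. On $[1,U]$, almost surely $F_n\to F_\infty$ boundedly and almost everywhere. This proves (6).

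Finally, $J_\infty$ is nondecreasing and $V_\infty'(t)=\sqrt t/\pi$. Comparing $D_\infty(t)$ with its averages over $[t-1,t]$ and $[t,t+1]$ gives, for $t\ge2$,
$$
|D_\infty(t)|\le\sqrt t+\int_{t-1}^{t+1}|D_\infty(\tau)|\,d\tau\le\sqrt t+\sqrt2\,(t+1)\Big(\int_{t-1}^\infty D_\infty(\tau)^2\,\frac{d\tau}{\tau^2}\Big)^{1/2}=o(t).
$$
By (7), $F_\infty(t)=o(t)$ as well. ∎

### Step 2. One formula for $G_n$ and $\mathcal G$

The constants subtracted in $G_n$ and in (2) have the same form:
$$
\int_0^\infty\frac{dV_n(t)}t=L\,m(2)=L\quad(n<\infty),\qquad\int_0^U\frac{dV_\infty(t)}t=\frac2\pi\sqrt U .
$$
Hence the expression
$$
\Gamma_n(w)=\lim_{U\to\infty}\Bigg[\sum_{j\le J_n(U)}\frac{g_j}{w-a_{j,n}}-\int_0^U\frac{dV_n(t)}t\Bigg] \tag{8}
$$
equals $G_n(w)+w/L$ for finite $n$, and is the definition of $\mathcal G(w)$ for $n=\infty$.

Fix $T\ge1$, and let $\operatorname{Re}w>-T$ with $w\notin\{a_{j,n}\}$. For $U>T$ and real $a>-U$ with $a\neq w$,
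$$
\frac1{w-a}=\mathbf 1_{a>-T}\Big(\frac1{w-a}-\frac1{w+T}\Big)+\int_T^U\frac{\mathbf 1_{a>-t}}{(w+t)^2}\,dt+\frac1{w+U}.
$$
Insert this in (8), together with $\int_0^Ut^{-1}dV_n=V_n(U)/U+\int_0^UV_n(t)\,t^{-2}dt$. The boundary terms at $U$ add up to
$$
\frac{F_n(U)}{w+U}-\frac{w\,V_n(U)}{U(w+U)}.
$$
This tends to $0$ as $U\to\infty$, because $V_n(U)\le U^{3/2}$ and $F_n(U)=o(U)$. (For finite $n$, the function $F_n$ is bounded.) What remains is
$$
\begin{aligned}
\Gamma_n(w)={}&\sum_{j\le J_n(T)}g_j\Big(\frac1{w-a_{j,n}}-\frac1{w+T}\Big)+\int_T^\infty\frac{F_n(t)}{(w+t)^2}\,dt\\
&+\int_0^\infty V_n(t)\Big(\frac{\mathbf 1_{t>T}}{(w+t)^2}-\frac1{t^2}\Big)dt .
\end{aligned}\tag{9}
$$
The first integral converges absolutely by Lemma 3. The integrand of the second is $O(t^{-1/2})$ at $0$ and $O(t^{-3/2})$ at infinity, uniformly in $n$. All these bounds are locally uniform in $w$.

Since $T$ is arbitrary, formula (9) has three consequences.

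**(i) Existence.** Almost surely, the limit (2) exists locally uniformly off $\{a_j\}$. The function $\mathcal G$ is meromorphic, with simple poles of positive residue at the $a_j$. Differentiating (2) gives $\mathcal G'(x)=-\sum_jg_j(x-a_j)^{-2}<0$ at every other real point.

**(ii) Behaviour at $+\infty$.** Take $n=\infty$, $T=1$ and $w=x\to+\infty$ in (9). The finite sum tends to $0$, and so does the first integral, by dominated convergence. The second integral decreases to $-\int_0^\infty V_\infty(t)\,t^{-2}dt=-\infty$. So $\mathcal G(x)\to-\infty$ almost surely.

**(iii) Convergence.** Every subsequence has a further subsequence along which (6) holds almost surely. Along it, almost surely,
$$
G_n\to\mathcal G\quad\text{locally uniformly on }\mathbb C\setminus\{a_j\}.
$$
To see this, fix an outcome and take any $T\ge1$ outside $\{-a_j\}$. The sum in (9) eventually has a fixed number of terms, each of which converges. The first integral converges by (6), and the second by dominated convergence. Finally, $w/L\to0$.

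### Step 3. Roots and derivatives

Suppose for now that the $a_j$ are almost surely distinct. By (i) and (ii), $\mathcal G$ decreases strictly from $+\infty$ to $-\infty$ on each interval $(a_k,a_{k-1})$. This proves (a), and shows that $\mathcal G'(s_k)<0$.

Work along a subsequence as in (iii). Fix $k$, and let $\varepsilon>0$ be so small that $[s_k-\varepsilon,s_k+\varepsilon]\subset(a_k,a_{k-1})$. For large $n$, this closed interval lies in $(a_{k,n},a_{k-1,n})$, and
$$
G_n(s_k-\varepsilon)>\vartheta_n>G_n(s_k+\varepsilon).
$$
Hence $s_{k,n}\to s_k$. On the disc $|w-s_k|\le\varepsilon$, the functions $G_n$ are eventually analytic and converge uniformly to $\mathcal G$. Cauchy's formula then gives $G_n'(s_{k,n})\to\mathcal G'(s_k)$.

These limits hold almost surely, for all $k$ at once, along a further subsequence of any subsequence. This proves (3), and hence (b).

It remains to check that the $a_j$ are distinct. For $r=1$ this is part of Input 2, so the theorem holds in rank one. In the Gaussian case, suppose it holds in rank $r$. Comparing (b) with Input 2 shows that, for every $\Theta\in\mathbb R^r$, the sequence $(a_k^\Theta)_k$ has the law of the strictly decreasing sequence $(s_k)_k$. This is the distinctness needed in rank $r+1$, and the theorem follows by induction. ∎

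**Remark.** The spiked case of Input 2 is needed only to identify the poles with the spectrum of the multivariate stochastic Airy operator. In rank $r+1$, the argument uses only that the rank-$r$ edge converges to some strictly decreasing sequence tending to $-\infty$. Part (b) in rank $r$ supplies this. Thus the existence of all the limits in (b) follows from Input 1 and the undeformed edge limit alone.
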